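\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\usepackage{bbold}

\newcommand{\one}{\mathbb{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Local Fluctuation Relations Force Quantum Retrodiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For classical channels, entropy production splits into an input term and an output term exactly when the reverse process is a Bayesian retrodiction. We prove the corresponding statement for every finite-dimensional quantum channel. The pure states of the forward and reverse experiments may be paired in an arbitrary way. In the presence of an idle spectator system, some pairing makes the entropy production local if and only if the reverse channel is a Petz map, up to unitary frames and complex conjugation of isolated sectors. The spectator dimension that we use is optimal within about a factor of two. For generic channels no spectator is needed, $O(d^2)$ explicit states suffice, and the conclusion is stable with a linear error bound. The reference prior is then determined by the observed probabilities.
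\end{abstract}

\maketitle

\section{Sufficiency versus necessity}

A fluctuation relation \cite{jarzynski,crooks} compares a process with a second one, regarded as its reverse. As an identity, it holds for essentially any two processes. It acquires physical content when the entropy production is \textit{local}, that is, the sum of a term evaluated at the input and a term evaluated at the output. Building on Refs.~\onlinecite{watanabe,BS}, Aw, Buscemi and Scarani (ABS) found when this happens for classical channels with strictly positive entries: exactly when the reverse channel is given by Bayes' rule for some prior \cite{ABS}.

For quantum channels, it is well established that retrodiction is \textit{sufficient}. The Petz map \cite{petz}, which is the quantum form of Bayes' rule, yields local relations for measured outcomes \cite{BS,ABS}, for quasiprobabilities \cite{kwon}, and for an entropy production operator \cite{BBS}; see also Refs.~\onlinecite{crooks08,aberg}. To our knowledge, it has not been shown to be \textit{necessary}. The classical theorem can be applied to a table of observed probabilities, but it does not identify the quantum channel that produced the table. Moreover, the reverse experiment generally uses other states and measurements than the forward one. A proof of necessity must therefore allow an unknown correspondence between the two.

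The closest necessity theorems answer other questions. Surace, Li and Buscemi \cite{SLB} recently proved that the Petz map is the only rule obeying the axioms of Parzygnat and Buscemi \cite{PB}, and Ono and Umekawa \cite{OU} extended this to systems with superselection rules. Those axioms constrain a rule defined on all channels and all priors at once. They fix even the unitary frames, but they cannot be applied to one given pair of channels, and they take the prior as given. Benoist \textit{et al.} \cite{BCJP} characterize quantum detailed balance by the \textit{vanishing} of entropy production in repeated measurements.

Here we prove necessity \textit{for a single, arbitrary pair of quantum channels, with no prior supplied and no regularity assumed for the correspondence between the experiments}.

Section \ref{sec:gen} sets up the problem. Section \ref{sec:cases} works out two examples that dictate the form of the answer. Section \ref{sec:main} contains the general theorem (Result \ref{res:main}), followed by its finite and stable versions (Results \ref{res:finite} and \ref{res:stable}). Section \ref{sec:prior} draws the consequences for the reference prior. Two longer arguments are given in the appendices.

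\section{Retrodiction and locality: generalities}
\label{sec:gen}

\subsection{Classical channels}

Let $P_F(x,y)=p(x)\varphi(y|x)$ and $P_R(x,y)=q(y)\eta(x|y)$ have the same support, and let $\Omega=\ln(P_F/P_R)$. The distributions of $\Omega$ under $P_F$ and $P_R$ always obey $\mu_R(\omega)=e^{-\omega}\mu_F(\omega)$. The variable $\Omega$ is local when
\begin{equation}\label{local}
\eta(x|y)=F(x)\,G(y)\,\varphi(y|x)
\end{equation}
for some strictly positive functions $F,G$. Result 3 of ABS states that, for strictly positive channels, \eqref{local} holds if and only if $\eta(x|y)=\xi(x)\varphi(y|x)/\hat\xi(y)$ for a prior $\xi$ with image $\hat\xi$.

\subsection{Quantum channels}

Let $M_n$ denote the $n\times n$ matrices, with matrix units $e_{ij}$. The forward channel $\EE:M_a\to M_b$ and the candidate reverse channel $\RR:M_b\to M_a$ are completely positive and trace preserving. We set
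\[
d=\max(a,b)\geq2,\qquad \FF=\RR^\dagger .
\]
We take $\EE[\one]$ of full rank, which only removes outputs that never occur. For a vector $|\psi\rangle$ we write $\psi=|\psi\rangle\langle\psi|$.

Let $\Ad_X[\rho]=X\rho X^\dagger$; we call this map a \textit{filter} when $X$ is invertible. Operators are linear unless stated otherwise. For antilinear $X$, the formula is used on Hermitian $\rho$ and extended linearly. The Petz map of a positive map $\NN$, for a reference state $\Xi$ such that $\Xi$ and $\hat\Xi=\NN[\Xi]$ have full rank, is
\begin{equation}\label{petz}
\hat\NN_\Xi=\Ad_{\Xi^{1/2}}\circ\NN^\dagger\circ\Ad_{\hat\Xi^{-1/2}} .
\end{equation}
The following rewriting is elementary, and is close to observations in Refs.~\onlinecite{aberg,ABS}.

\begin{lemma}\label{lem:filter}
Let $\NN$ be positive. Then $\FF=\Ad_Y\circ\NN\circ\Ad_X$ for some invertible $X,Y$ if and only if $\RR=\Ad_U\circ\hat\NN_\Xi\circ\Ad_W^{-1}$ for some $\Xi$ and unitaries $U,W$. Up to a scalar,
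\begin{equation}\label{XY}
X=\Xi^{1/2}U^\dagger,\qquad Y=W\hat\Xi^{-1/2}.
\end{equation}
An antilinear $X$ or $Y$ corresponds to an antiunitary $U$ or $W$, respectively.
\end{lemma}

\textit{Proof.} Move a scalar between $X$ and $Y$ so that $\Xi=XX^\dagger$ has unit trace. Since $\RR$ preserves the trace, $\one=\FF[\one]=Y\hat\Xi Y^\dagger$. So \eqref{XY} defines (anti)unitaries $U,W$, and taking adjoints gives the form of $\RR$. The converse follows by taking adjoints again. \qed

For classical channels, \eqref{local} is the hypothesis of this lemma with $X=\mathrm{diag}\sqrt F$ and $Y=\mathrm{diag}\sqrt G$. Then $U$ and $W$ are identities, and one recovers the ABS theorem. In the quantum case we have to prove that such filters exist.

\subsection{Pairings of microstates}

We place the system next to a \textit{spectator} of dimension $m$, which does not evolve; $m=1$ means no spectator. A \textit{microstate} is a pure state of system and spectator.

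A \textit{pairing} assigns to each label $x$ two microstates $\psi_x,\hat\psi_x$ on $\CC^a\otimes\CC^m$, and to each label $y$ two microstates $\phi_y,\hat\phi_y$ on $\CC^b\otimes\CC^m$. The forward experiment prepares $\psi_x$ and tests for $\phi_y$. The reverse experiment prepares $\hat\phi_y$ and tests for $\hat\psi_x$. The transition probabilities are
\begin{align}
\varphi(y|x)&=\Tr\big(\phi_y\,(\EE\otimes\id)[\psi_x]\big),\\
\eta(x|y)&=\Tr\big(\hat\psi_x\,(\RR\otimes\id)[\hat\phi_y]\big).
\end{align}
The pairing is \textit{local} if these satisfy \eqref{local}. It is \textit{complete} if each of the four families contains every microstate of its space.

\subsection{Two remarks}

First, if the tests are elements $w_y\phi_y$ and $\hat w_x\hat\psi_x$ of two POVMs, then $P_F=p(x)w_y\varphi(y|x)$ and $P_R=q(y)\hat w_x\eta(x|y)$. Each extra factor depends on one label only. Hence \eqref{local} expresses the locality of $\Omega$ for any positive priors and weights.

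Second, completeness only says that every microstate has a reverse and is the reverse of some microstate. The correspondence may be nonlinear, discontinuous and many-to-many, and it need not preserve overlaps or product states. Zero transition probabilities are allowed.

\section{Locality: Two case studies}
\label{sec:cases}

\subsection{Channels with isolated sectors}
\label{ss:mirror}

A \textit{splitting} of $\EE$ consists of an orthogonal decomposition $\CC^a=A_1\oplus A_2$, a direct (possibly non-orthogonal) decomposition $\CC^b=B_1\oplus B_2$, and completely positive maps with $\EE=\EE_1+\EE_2$. The Kraus operators of $\EE_k$ must vanish on $A_k^\perp$ and have range in $B_k$. Either sector may be zero.

Let $\bar\EE_2$ have the complex conjugate Kraus operators, in orthonormal bases of $A_2$ and $B_2$. We call
\begin{equation}
\EE^\sharp=\EE_1+\bar\EE_2
\end{equation}
a \textit{mirror image} of $\EE$. It is a channel, and $\EE^\sharp[\one]$ has full rank.

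Write $|\psi_k\rangle$ and $|\phi_k\rangle$ for the orthogonal projections of $|\psi\rangle$ and $|\phi\rangle$ on $A_k\otimes\CC^m$ and $B_k\otimes\CC^m$. In both cases, the map from a vector to its two projections is a bijection. Define $|\psi^\sharp\rangle$ and $|\phi^\sharp\rangle$ by conjugating the second projection. The two sectors contribute separate real terms to a transition probability, so
\begin{equation}\label{mirror}
\Tr\big(\phi^\sharp(\EE^\sharp\otimes\id)[\psi^\sharp]\big)=\Tr\big(\phi\,(\EE\otimes\id)[\psi]\big).
\end{equation}
Thus locality cannot distinguish a channel from its mirror images.

This freedom is usually small. A channel with two nonzero sectors annihilates the coherences between them, and its Kraus rank is less than $ab$. So if $\EE$ is injective, or has full Kraus rank, its only mirror images are itself and its complex conjugate. The second case includes all strictly positive classical channels.

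\subsection{Classical channels with one output bit}
\label{ss:bit}

Take $b=2$ and $a=d\geq2m+1$. Let $\NN_t$ measure the input in a fixed basis. It outputs $0$ on the first $m$ levels and $1$ on the next $d-m-1$ levels. On the last level it outputs $0$ with probability $t$, and $1$ otherwise.

Every output of $\NN_t\otimes\id$ has the form $|0\rangle\langle0|\otimes\sigma_0+|1\rangle\langle1|\otimes\sigma_1$. Every state of this form comes from a pure input: purify $\sigma_0$ in the first $m$ levels and $\sigma_1$ in the next $m$. So we can pair the inputs of $\NN_{1/2}$ and $\NN_0$ that have equal outputs. Absorbing the filters \eqref{XY} in the reverse microstates gives a complete local pairing between $\EE=\NN_{1/2}$ and any Petz map $\RR$ of $\NN_0$.

However, $\EE$ has Kraus rank $d+1$ and $\RR$ has Kraus rank $d$. Filters, adjoints and mirror images all preserve the Kraus rank. Therefore \textit{locality does not imply quantum retrodiction when $m<d/2$}.

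\section{Retrodiction from fluctuation relations}
\label{sec:main}

\subsection{Arbitrary channels}

\begin{result}\label{res:main}
Let $m>d$. For any $\EE$ and $\RR$, these statements are equivalent:
\begin{enumerate}
\item[(\textbf{I})] There is a complete local pairing with a spectator of dimension $m$.
\item[(\textbf{II})] There are a mirror image $\EE^\sharp$, a full-rank state $\Xi$ and unitaries $U,W$ such that
\begin{equation}\label{mainform}
\RR=\Ad_U\circ\widehat{\EE^\sharp}_{\Xi}\circ\Ad_W^{-1}.
\end{equation}
\item[(\textbf{III})] There is a complete local pairing for every spectator dimension.
\end{enumerate}
\end{result}

\textit{Proof.} Assume (\textbf{II}) and take $X,Y$ from \eqref{XY}. Use all nonzero vectors as labels, and set $|\hat\psi\rangle\propto X^{-1}|\psi^\sharp\rangle$ and $|\hat\phi\rangle\propto(Y^\dagger)^{-1}|\phi^\sharp\rangle$. By \eqref{mirror}, $\eta$ and $\varphi$ differ only by normalization factors, which are local. This gives (\textbf{III}), which implies (\textbf{I}). We prove (\textbf{I}) $\to$ (\textbf{II}) in four steps.

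\textit{Step 1: linearization.} For every $x$, some $y$ has $\varphi(y|x)>0$, and hence $\eta(x|y)>0$. By completeness, $\FF^\dagger[\one]=\RR[\one]$ has full rank.

Consider any completely positive $\NN:M_a\to M_b$ such that $\NN[\one]$ and $\NN^\dagger[\one]$ have full rank. Set $S_\NN=\NN[M_a]$ and $V_\NN=S_\NN\otimes M_m$. Letting $|\psi\rangle,|\phi\rangle$ run over all unnormalized vectors, define
\begin{align*}
\mathsf P_\NN&=\{(\NN\otimes\id)[\psi]\}\subset V_\NN,\\
\mathsf M_\NN&=\{v\mapsto\Tr(\phi v)\}\subset V_\NN^* .
\end{align*}
These sets span $V_\NN$ and $V_\NN^*$. They are closed, because the full-rank conditions force a bounded sequence of elements to come from a bounded sequence of vectors.

An \textit{equivalence} from $\NN$ to $\NN'$ is a linear bijection $T:V_\NN\to V_{\NN'}$ with $T\mathsf P_\NN=\mathsf P_{\NN'}$ and $\mathsf M_{\NN'}\circ T=\mathsf M_\NN$. It automatically preserves Hermiticity.

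Put $v_x=F(x)(\EE\otimes\id)[\psi_x]$ and $v'_x=(\FF\otimes\id)[\hat\psi_x]$. Put also $\ell_y=G(y)\Tr(\phi_y\,\cdot)$ and $\ell'_y=\Tr(\hat\phi_y\,\cdot)$. Locality reads $\ell'_y(v'_x)=\ell_y(v_x)$. Both families of functionals separate points, so the $v_x$ and the $v'_x$ obey the same linear relations. Hence $Tv_x=v'_x$ defines a linear bijection, with $\ell'_y\circ T=\ell_y$. By completeness, it is an equivalence from $\EE$ to $\FF$.

We shall twice use the following two facts about a linear map $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Lambda:M_a\to S_\NN$ and $\sum_{i,j\leq a}\Lambda[e_{ij}]\otimes e_{ij}\in\mathsf P_\NN$, then $\Lambda=\NN\circ\Ad_X$ for some $X\in M_a$.
\item[(b)] If $\Lambda:S_\NN\to M_b$ and the functional $\sum_{i,j}s_{ij}\otimes e_{ij}\mapsto\sum_{i,j\leq b}\langle i|\Lambda[s_{ij}]|j\rangle$ lies in $\mathsf M_\NN$, then $\Lambda=\Ad_Y$ on $S_\NN$ for some $Y\in M_b$.
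\end{enumerate}
To see this, write the representing vector as $\sum_i|u_i\rangle|i\rangle$ and compare blocks. This gives $X=\sum_{i\leq a}|u_i\rangle\langle i|$ in (a), and $Y=\sum_{i\leq b}|i\rangle\langle u_i|$ in (b).

\textit{Step 2: locating the spectator.} The map $T$ may mix system and spectator. The core of the proof is that this mixing can be undone. Let $\mathsf t$ be the transposition on $M_m$.

\begin{lemma}\label{lem:spect}
Let $m>d$, and suppose there is an equivalence from $\EE$ to $\FF$. Then there are idempotents $\pi_1$ and $\pi_2=\id-\pi_1$ on $S_\EE$, and a linear bijection $\tau:S_\EE\to S_\FF$, such that:
\begin{enumerate}
\item[(i)] $T_1=\tau\pi_1\otimes\id+\tau\pi_2\otimes\mathsf t$ is an equivalence from $\EE$ to $\FF$;
\item[(ii)] $\pi_k\otimes\id+(\id-\pi_k)\otimes\Ad_{\exp h}$ is an equivalence from $\EE$ to itself, for $k=1,2$ and every real traceless diagonal $h\in M_m$.
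\end{enumerate}
\end{lemma}

Appendix \ref{app:spect} proves this lemma.

\textit{Step 3: the sectors.} As $m>d$, we can choose $h$ equal to $-t$ on the first $d$ levels. Apply the map in (ii) to the element of $\mathsf P_\EE$ in (a) with $\Lambda=\EE$, and compose it with the element of $\mathsf M_\EE$ in (b) with $\Lambda=\id$. The unwanted part decays as $e^{-2t}$. Both sets are closed, so letting $t\to\infty$ and using (a) and (b) gives
\begin{equation}
\EE_k:=\pi_k\circ\EE=\EE\circ\Ad_{X_k},\qquad \pi_k=\Ad_{Y_k}\ \text{on }S_\EE .
\end{equation}
From $\pi_1\pi_2=0$ we get $\EE\circ\Ad_{X_1X_2}=0$ and $\Ad_{Y_1Y_2}\circ\EE=0$. Thus $X_1X_2=0$ and $Y_1Y_2=0$. The ranks of the $X_k$ therefore add up to at most $a$, and those of the $Y_k$ to at most $b$.

The positive operators $\EE_k^\dagger[\one]=X_k^\dagger X_k$ sum to $\one$. By the rank bound, they project on complementary orthogonal subspaces $A_k$. The ranges $B_k$ of the $Y_k$ span $\CC^b$, since $\EE[\one]$ has full rank. By the rank bound, their sum is direct. We have found a splitting; let $\EE^\sharp$ be its mirror image.

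\textit{Step 4: the filters.} Let $T^\sharp$ be the identity on $\pi_1S_\EE\otimes M_m$, and the transposition on $B_2\otimes\CC^m$ on $\pi_2S_\EE\otimes M_m$. It sends $(\EE\otimes\id)[\psi]$ to $(\EE^\sharp\otimes\id)[\psi^\sharp]$. By \eqref{mirror}, it is an equivalence from $\EE$ to $\EE^\sharp$.

In $T_1(T^\sharp)^{-1}$ the two transpositions of the spectator cancel. This equivalence from $\EE^\sharp$ to $\FF$ thus has the form $\theta\otimes\id$. Now (a) applies to $\Lambda=\theta^{-1}\circ\FF$ and (b) applies to $\Lambda=\theta$, both with $\NN=\EE^\sharp$. Hence
\[
\FF=\Ad_Y\circ\EE^\sharp\circ\Ad_X .
\]
Since $\FF[\one]$ and $\FF^\dagger[\one]$ have full rank, $Y$ and $X$ are invertible. Lemma \ref{lem:filter} gives \eqref{mainform}. \qed

By Section \ref{ss:bit}, the condition $m>d$ cannot be relaxed below $m\geq d/2$.

Result \ref{res:main} can be read as a Wigner theorem for noisy channels. When $\EE=\RR=\id$ and $F=G=1$, locality is the preservation of transition probabilities in Wigner's theorem \cite{bargmann}. The separate conjugation of sectors parallels Kadison's splitting of order isomorphisms of operator algebras \cite{kadison}.

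\subsection{Generic channels: a finite experiment}

Now let $a=b=d$, and let $\EE$ be invertible as a linear map. This covers almost all channels, including every finite-time Lindblad evolution. We drop both the spectator and completeness.

For $j<k$, regard the span of $|j\rangle,|k\rangle$ as a qubit with Bloch axes $\vec n_1,\vec n_2,\vec n_3$, the basis states being $\pm\vec n_3$. Let $\TT$ consist of:
\begin{itemize}
\item the $d$ basis states;
\item for each $j<k$, the seven states with Bloch vectors $\pm\vec n_1$, $\pm\vec n_2$ and $(\vec n_r+\vec n_s)/\sqrt2$, $r<s$;
\item the states $d^{-1/2}\sum_j|j\rangle$ and $d^{-1/2}\sum_je^{i\pi j/d}|j\rangle$.
\end{itemize}
These are at most $\frac72d(d-1)+d+2$ states, and they span the Hermitian matrices.

\begin{result}\label{res:finite}
Let $\EE$ be invertible, let $\psi_x$ and $\phi_y$ run over $\TT$, and let $\hat\psi_x,\hat\phi_y$ be any pure states on $\CC^d$. The pairing is local if and only if
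\begin{gather}
\RR=\Ad_U\circ\hat\EE_\Xi\circ\Ad_W^{-1},\label{finR}\\
|\hat\psi_x\rangle\propto U\Xi^{-1/2}|\psi_x\rangle,\qquad
|\hat\phi_y\rangle\propto W\hat\Xi^{1/2}|\phi_y\rangle\label{finS}
\end{gather}
for a full-rank state $\Xi$ and operators $U,W$, each unitary or antiunitary. When this holds,
\begin{equation}\label{finratio}
\eta(x|y)=\frac{\varphi(y|x)}{\Tr(\Xi^{-1}\psi_x)\,\Tr(\hat\Xi\,\phi_y)} .
\end{equation}
\end{result}

The proof uses a finite form of Schneider's theorem on the automorphisms of the positive cone \cite{schneider}. Finite and robust forms of Wigner's theorem are known from self-testing \cite{MO,NPVA}. They start from preserved overlaps, which are not available here.

\begin{lemma}\label{lem:rigid}
A linear bijection $\Lambda$ of the Hermitian matrices that maps every state in $\TT$ to a positive operator of rank one is a filter $\Ad_Z$, with $Z$ linear or antilinear.
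\end{lemma}

\textit{Proof.} Write $\Lambda[e_{jj}]=|u_j\rangle\langle u_j|$. Let $I,\sigma_1,\sigma_2,\sigma_3$ be the identity and Pauli matrices of the qubit $(j,k)$. The positive operators $\Lambda[I\pm\sigma_r]$ sum to $2\Lambda[I]$, so they are supported on the span of $|u_j\rangle,|u_k\rangle$. Since $\Lambda$ is onto, the $|u_j\rangle$ form a basis. After composing with a filter, we may assume $|u_j\rangle=|j\rangle$.

Both $I\pm\Lambda[\sigma_r]$ have rank one, so $\Lambda[\sigma_r]=\vec v_r\cdot\vec\sigma$ with $|\vec v_r|=1$ and $\vec v_3=\vec n_3$. The three bisector states give $|\vec v_r+\vec v_s|=\sqrt2$, so the $\vec v_r$ are orthonormal. Hence $\Lambda$ fixes the diagonal, and sends each entry $\rho_{jk}$ to $c_{jk}\rho_{jk}$ or to $c_{jk}\bar\rho_{jk}$, with $|c_{jk}|=1$.

The uniform superposition forces $c_{jk}=c_j\bar c_k$, and a diagonal unitary removes these phases. The last state then goes to a rank-one matrix with entries $d^{-1}e^{\pm i\pi(j-k)/d}$, with one sign for each pair. Its phases around any triangle must sum to a multiple of $2\pi$. If the sign of $(j,k)$ differed from the other two, the sum would be $\pm2\pi(j-k)/d$, which is not such a multiple. So all signs agree, and $\Lambda$ is the identity or complex conjugation. \qed

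\textit{Proof of Result \ref{res:finite}.} Substituting \eqref{finR} and \eqref{finS} gives \eqref{finratio}, which is local.

For the converse, we begin with the linear inversion familiar from gate set tomography \cite{GST}. Let $\Psi,\hat\Psi,\hat\Phi$ be the linear maps from $\mathbb R^\TT$ to the Hermitian matrices that send the basis vectors to $\psi_x$, $\hat\psi_x/F(x)$ and $\hat\phi_y/G(y)$. Locality reads
\begin{equation}\label{matrixlocal}
\hat\Phi^\dagger\FF\hat\Psi=\Psi^\dagger\EE\Psi .
\end{equation}
Fix a right inverse $\Psi^+$ of $\Psi$, and set $\Lambda_1=\hat\Psi\Psi^+$ and $\Lambda_2=\hat\Phi\Psi^+$. Then
\begin{equation}\label{gauge1}
\Lambda_2^\dagger\FF\Lambda_1=\EE ,
\end{equation}
so all three factors are invertible. Equation \eqref{matrixlocal} also gives $\Lambda_2^\dagger\FF\hat\Psi=\EE\Psi$ and $\hat\Phi^\dagger\FF\Lambda_1=\Psi^\dagger\EE$. Therefore
\begin{equation}\label{gauge2}
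\Lambda_1^{-1}\hat\Psi=\Psi,\qquad\Lambda_2^{-1}\hat\Phi=\Psi .
\end{equation}
By Lemma \ref{lem:rigid}, $\Lambda_1=\Ad_X^{-1}$ and $\Lambda_2^\dagger=\Ad_Y^{-1}$ with $X,Y$ linear or antilinear. Lemma \ref{lem:filter} turns \eqref{gauge1} into \eqref{finR}, and \eqref{gauge2} into \eqref{finS}. \qed

\subsection{Approximate locality}

An experiment can establish locality only approximately. For the next statement we add the analog of the strict positivity assumed by ABS.

\begin{result}\label{res:stable}
Let $\EE$ be invertible and send every state to a full-rank state. There is a constant $C$, depending only on $\EE$, with the following property. If $\RR$ and a pairing as in Result \ref{res:finite} satisfy
\[
\left|\ln\frac{\varphi(y|x)}{\eta(x|y)}-f(x)-g(y)\right|\leq\epsilon\quad\text{for all }x,y
\]
with some real functions $f,g$, then there are $\Xi,U,W$ as in Result \ref{res:finite} with
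\[
\big\|\RR-\Ad_U\circ\hat\EE_\Xi\circ\Ad_W^{-1}\big\|_\diamond\leq C\epsilon .
\]
\end{result}

The proof is in Appendix \ref{app:stable}. The constant does not depend on $\RR$, on the reverse states, on $f$ and $g$, or on how close $\Xi$ is to being singular.

\section{On the origin of the reference prior}
\label{sec:prior}

No prior appears in our hypotheses. For invertible channels it can be read from the data, and the data show when it can be uniform at both ends.

\begin{result}\label{res:prior}
For a local pairing as in Result \ref{res:finite}, the probabilities $\varphi$ and $\eta$ determine $\Xi$ uniquely. Moreover, for invertible $\EE$ these statements are equivalent:
\begin{enumerate}
\item[(\textbf{I})] $\EE$ is unital.
\item[(\textbf{II})] Some $\RR$ admits a local pairing on $\TT$ in which orthogonal microstates have orthogonal reverses, at both ends.
\end{enumerate}
\end{result}

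\textit{Proof.} Suppose that $\Xi$ and $\Xi'$ both satisfy \eqref{finratio}, and set $c(x)=\Tr(\Xi'^{-1}\psi_x)/\Tr(\Xi^{-1}\psi_x)$. Then $c(x)\varphi(y|x)=c'(y)\varphi(y|x)$ for some function $c'$. As $\EE$ is invertible and the $\phi_y$ span, any relation $\sum_x\lambda_x\psi_x=0$ implies $\sum_x\lambda_xc(x)\psi_x=0$.

For $r=1,2$, the four states $\pm\vec n_r,\pm\vec n_3$ of a qubit obey exactly one relation up to scale, and it involves all four. So $c$ is constant on them. These quadruples are linked through the basis states, and together they span. Hence $\Xi'^{-1}\propto\Xi^{-1}$, and $\Xi'=\Xi$.

For (\textbf{I}) $\to$ (\textbf{II}), take $\RR=\EE^\dagger$ and let each state be its own reverse. For (\textbf{II}) $\to$ (\textbf{I}), Eq.~\eqref{finS} shows that $\Xi^{-1}$ and $\hat\Xi$ have no matrix element between orthogonal states of $\TT$. The basis states make both operators diagonal, and the states $\pm\vec n_1$ make the diagonal entries equal. Thus $\Xi=\EE[\Xi]=\one/d$. \qed

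The implication (\textbf{I}) $\to$ (\textbf{II}) is the known fluctuation theorem for unital channels \cite{rastegin,albash}. The converse shows that, for an invertible non-unital channel, ordinary time reversal of the states cannot give a local relation in all bases, whatever the reverse channel.

The states must then be deformed as in \eqref{finS}. This deformation is known from quantum retrodiction \cite{BPJ,ABS}, and as the Gibbs rescaling in coherent Crooks relations \cite{aberg,holmes}. Result \ref{res:finite} shows that there is no other choice. In particular, if $\sum_x\hat w_x\hat\psi_x=\one$, then $\xi(x)=\hat w_x/\Tr(\Xi^{-1}\psi_x)$ satisfies $\sum_x\xi(x)\psi_x=\Xi$. This is the reference ensemble from which ABS start.

\section{Final considerations: Is there any other reverse process?}

If entropy production is to be local on all microstates, including those entangled with a large enough spectator, then every reverse process is a retrodiction. The only freedoms are the prior, the two unitary frames, and the complex conjugation of isolated sectors. This applies equally to a reverse process defined by a laboratory protocol, since nothing was assumed about the origin of $\RR$.

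Some questions remain. The smallest spectator dimension that works for all channels lies between $d/2$ and $d+1$, and we have not determined it. Our finite and stable versions require an invertible channel, and the constant in Result \ref{res:stable} is not explicit. All our arguments are finite dimensional.

\appendix

\section{Proof of Lemma \ref{lem:spect}}
\label{app:spect}

We use the following textbook facts \cite{knapp,lam}.
\begin{itemize}
\item (Levi) A homomorphism from a semisimple Lie algebra into a quotient of a finite-dimensional real or complex Lie algebra lifts to that algebra.
\item The algebra $\fsl=\fsl_m(\CC)$ is simple also over $\mathbb R$. Its real-linear representations on complex spaces are sums of products $E_1\otimes\bar E_2$, with $E_1,E_2$ irreducible and complex linear. A nontrivial $E_i$ has dimension at least $m$.
\item (Krull--Schmidt) For finite-dimensional modules, $P^{\oplus m}\cong Q^{\oplus m}$ implies $P\cong Q$.
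\end{itemize}
The way an associative algebra emerges below is borrowed from the theory of root-graded Lie algebras \cite{BM}. Note that $m\geq3$.

\subsection{The symmetry algebra}

Write $S=S_\EE$ and $V=V_\EE$. For a linear map $D$ on $V$ or $S$, let $\bar D[v]=D[v^\dagger]^\dagger$. This operation is antilinear and preserves products. We call $D$ \textit{real} if $\bar D=D$.

The equivalences from $\EE$ to itself form a closed group $\mathsf G$ of real maps. Let $\fg$ be its Lie algebra and $\fh=\fg+i\fg$, so that $\fg$ consists of the real elements of $\fh$. Positivity gives
\begin{equation}\label{nil}
D\in\fg,\quad D^2=0\quad\Longrightarrow\quad D=0 .
\end{equation}
Indeed, $e^{tD}v=v+tDv\geq0$ for all real $t$ and all $v\in\mathsf P_\EE$, so $Dv=0$.

For $z\in M_m$, let $L_zv=(\one\otimes z)v$ and $R_zv=v(\one\otimes z^T)$. These are commuting representations of $M_m$, and $R_z=\overline{L_{\bar z}}$. Filters on the spectator belong to $\mathsf G$, so $L_z,R_z\in\fh$.

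Under commutators with $L_\fsl$ and $R_\fsl$, the space $\mathrm{End}(M_m)$ is the sum of four inequivalent irreducible parts: $\CC\,\id$, $L_\fsl$, $R_\fsl$, and the span $L_\fsl R_\fsl$ of products. As $\fh$ is invariant, Schur's lemma gives
\begin{align}
\fh={}&(\fh_0\otimes\id)\oplus(\cA\otimes L_\fsl)\oplus(\bar\cA\otimes R_\fsl)\nonumber\\
&\oplus(\mathcal B\otimes L_\fsl R_\fsl)\label{decomp}
\end{align}
for subspaces $\fh_0=\bar\fh_0$, $\cA$ and $\mathcal B=\bar{\mathcal B}$ of $\mathrm{End}(S)$. From now on we identify $\alpha\in\mathrm{End}(S)$ with $\alpha\otimes\id$.

For real $\beta\in\mathcal B$, the map $\beta L_{e_{12}}R_{e_{12}}$ is real and squares to zero. Hence $\mathcal B=0$ by \eqref{nil}. For $\alpha,\alpha'\in\cA$, $\delta\in\fh_0$ and $z,w\in\fsl$, we have
\begin{align*}
[\alpha L_{e_{12}},\alpha'L_{e_{23}}]&=\alpha\alpha'L_{e_{13}},\\
[\alpha L_z,\bar\alpha'R_w]&=[\alpha,\bar\alpha']L_zR_w,\\
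[\delta,\alpha L_z]&=[\delta,\alpha]L_z .
\end{align*}
So $\cA$ is a unital associative algebra, it commutes with $\bar\cA$, and $[\fh_0,\cA]\subset\cA$.

Set $\cM=\cA\otimes L_{M_m}$ and $\fk=\cM+\bar\cM$. The algebras $\cM$ and $\bar\cM$ commute, and $\fg\cap\fk$ is an ideal of $\fg$. By \eqref{decomp}, $\fg=\fg_0+(\fg\cap\fk)$ with $\fg_0=\fg\cap\fh_0$.

\subsection{The reverse spectator lies in $\fk$}

Let $T$ be the given equivalence, and set $L'_z=T^{-1}L_zT$ and $R'_z=T^{-1}R_zT=\overline{L'_{\bar z}}$. The maps $L'_z+\overline{L'_z}$, $z\in\fsl$, form a copy of the real algebra $\fsl$ in $\fg$.

Suppose this copy is not contained in $\fk$. By simplicity it embeds in $\fg/(\fg\cap\fk)$, and by Levi's theorem it lifts to $\fg_0$. Since $SL_m(\CC)$ is simply connected, we obtain a nontrivial representation $\varrho$ of this group on $S$, with $\varrho\otimes\id$ in $\mathsf G$. Elements of $\mathsf G$ preserve $\mathsf M_\EE$, so $\varrho$ preserves positive and positive definite operators.

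Because $\dim S\leq d^2<m^2$, each irreducible part of $\varrho$ has a trivial factor, and so is holomorphic or antiholomorphic. Every vector fixed by $SU(m)$ is then fixed by all of $SL_m(\CC)$. Averaging $\EE[\one]$ over $SU(m)$ gives such a vector $s_0>0$. Each Hermitian $s\in S$ lies between $-cs_0$ and $cs_0$ for some $c$, so its orbit is bounded. Liouville's theorem, applied on complex one-parameter subgroups, makes $\varrho$ trivial. This is a contradiction.

The copy therefore lies in $\fk$. Using both $z$ and $iz$, we conclude that $L'_\fsl\subset\fk$.

\subsection{The idempotent}

Addition is a surjective Lie homomorphism $\cM\oplus\bar\cM\to\fk$. By Levi's theorem, $L'_z=\mu_z+\nu_z$ for complex Lie homomorphisms $\mu:\fsl\to\cM$ and $\nu:\fsl\to\bar\cM$.

Decompose $V$ into irreducible parts $E_1\otimes E_2$ under the commuting pair $(\mu,\nu)$. The sum of the highest weights of $E_1$ and $E_2$ is a highest weight of $L'$. But $L'$ is a multiple of the defining representation, whose highest weight is fundamental. So exactly one of $E_1,E_2$ is trivial.

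Let $\pi$ project on the parts with $E_2$ trivial, along the others. Then $\pi$ commutes with $L'$, and
\[
\mu_z=\pi L'_z,\qquad\nu_z=(\id-\pi)L'_z .
\]
Products of traceless matrices span $M_m$. Therefore $\pi L'_z\in\cM$ and $(\id-\pi)L'_z\in\bar\cM$ for all $z\in M_m$. Taking $z=\one$ shows that $\pi\in\cM\cap\bar\cM$. So $\pi$ and $\bar\pi$ commute with $\cM$ and $\bar\cM$, and belong to $\cA\cap\bar\cA$.

The idempotent $\kappa=\pi(\id-\bar\pi)\in\cA$ satisfies $\kappa\bar\kappa=0$. Thus $\kappa L_{e_{12}}+\bar\kappa R_{e_{12}}\in\fg$ squares to zero, and $\kappa=0$ by \eqref{nil}. Hence $\pi=\pi\bar\pi=\bar\pi$, and $\pi$ also commutes with $R'$.

Set $\pi_1=\pi$ and $\pi_2=\id-\pi$. For $h$ as in the lemma, $(\id-\pi_k)(L_h+R_h)$ lies in $\fg$. Exponentiating proves (ii).

\subsection{Aligning the two spectators}

The map $K_z=\pi_1L'_z+\pi_2R'_z$ is a unital homomorphism $M_m\to\cM$, and so is $L_z$. As a right module, $\cM$ is a sum of $m$ copies of $L_{e_{11}}\cM$, and also of $m$ copies of $K_{e_{11}}\cM$. By Krull--Schmidt, these two modules are isomorphic. So there are $s\in K_{e_{11}}\cM L_{e_{11}}$ and $s'\in L_{e_{11}}\cM K_{e_{11}}$ with $ss'=K_{e_{11}}$ and $s's=L_{e_{11}}$. Then
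\[
u=\sum_iK_{e_{i1}}\,s\,L_{e_{1i}}
\]
has inverse $\sum_iL_{e_{i1}}s'K_{e_{1i}}$, and $K_z=uL_zu^{-1}$.

Let $\mathsf N$ be the group generated by $\exp(\cA\otimes L_\fsl)$. It is normalized by the group $\cA^\times$ of units of $\cA$. So $\mathsf N\cA^\times$ is a subgroup of $\cM^\times$, and it is open because $\cM=(\cA\otimes L_\fsl)\oplus\cA$. The group $\cM^\times$ is connected, being the complement of a complex hypersurface in $\cM$. Hence $\cM^\times=\mathsf N\cA^\times$. As $\cA^\times$ commutes with $L$, we may take $u\in\mathsf N$.

For $D\in\cA\otimes L_\fsl$ we have $e^De^{\bar D}=e^{D+\bar D}\in\mathsf G$. Since $\cM$ and $\bar\cM$ commute, it follows that $\gamma=u\bar u\in\mathsf G$. This map commutes with $\pi$, and
\[
\gamma L_z\gamma^{-1}=K_z,\qquad\gamma R_z\gamma^{-1}=\pi_1R'_z+\pi_2L'_z .
\]
The involution $\Gamma=\pi_1\otimes\id+\pi_2\otimes\mathsf t$ exchanges $L_z$ and $R_z$ on the range of $\pi_2$. Consequently $\gamma\Gamma$ conjugates $L_z$ into $L'_z$ and $R_z$ into $R'_z$. So $T\gamma\Gamma$ intertwines all the $L_z$ and $R_z$, and must have the form $\tau\otimes\id$. The equivalence $T_1=T\gamma=(\tau\otimes\id)\Gamma$ proves (i). \qed

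\section{Proof of Result \ref{res:stable}}
\label{app:stable}

All implied constants depend only on $\EE$, and filters may be antilinear. The distance to be estimated is bounded in terms of $d$, so it suffices to treat small $\epsilon$.

\textit{Bounds.} Put $F=e^{-f}$ and $G=e^{-g}$, and keep the notation of the proof of Result \ref{res:finite}. Equations \eqref{matrixlocal} and \eqref{gauge1} now hold up to $O(\epsilon)$. For small $\epsilon$, the map $\Lambda_2^\dagger\FF\Lambda_1$ has a bounded inverse, so \eqref{gauge2} also holds up to $O(\epsilon)$.

The reverse states span, so $\sum_x\hat\psi_x/F(x)$ and $\sum_y\hat\phi_y/G(y)$ have full rank. Compose $\hat\Psi$ and $\hat\Phi$ with filters that turn these sums into $\one$, and compose $\FF$ with the compensating filters. This leaves the three estimates unchanged.

Now $\hat\Psi,\hat\Phi,\Lambda_1,\Lambda_2$ are bounded. Summing the entries of \eqref{matrixlocal} bounds $\Tr\,\FF[\one]$, and hence the positive map $\FF$. By \eqref{gauge1}, $\Lambda_1^{-1}$ and $\Lambda_2^{-1}$ are bounded too. By \eqref{gauge2}, each $\Lambda_i$ sends every $\psi\in\TT$ to within $O(\epsilon)$ of a positive operator of rank one.

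\textit{First-order rigidity.} Let $\mathfrak c$ be the space of maps $\rho\mapsto H\rho+\rho H^\dagger$ with $H\in M_d$, and let $\psi^\perp=\one-\psi$. We claim that a linear map $D$ on Hermitian matrices satisfies
\begin{equation}\label{tangent}
\psi^\perp D[\psi]\psi^\perp=0\quad\text{for all }\psi\in\TT
\end{equation}
if and only if $D\in\mathfrak c$.

Elements of $\mathfrak c$ clearly satisfy \eqref{tangent}. Conversely, \eqref{tangent} says that $D[\psi]=|u\rangle\langle\psi|+|\psi\rangle\langle u|$ for some $|u\rangle$ depending on $\psi$. After subtracting an element of $\mathfrak c$, we may assume $D[e_{jj}]=0$ for all $j$.

In each qubit, the conditions for $\pm\vec n_r$ leave only the matrix elements of $D[\sigma_r]$ between these two states. So $D[\sigma_r]=\vec v_r\cdot\vec\sigma$, with $\vec v_r\cdot\vec n_r=0$ and $\vec v_3=0$. The bisectors give $\vec v_r\cdot\vec n_s=-\vec v_s\cdot\vec n_r$. Thus $D$ multiplies each entry $\rho_{jk}$ by $i\vartheta_{jk}$, with $\vartheta$ real and antisymmetric. The uniform superposition gives $i\vartheta_{jk}=u_j+\bar u_k$ for some numbers $u_j$. So $D\in\mathfrak c$, with $H=\mathrm{diag}(u_j)$.

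\textit{The linear estimate.} The $\Lambda_i$ lie in a fixed compact set of bijections. By Lemma \ref{lem:rigid} and compactness, their distance from the filters in that set tends to zero uniformly with $\epsilon$. The map $(c,D)\mapsto e^c(\id+D)$ on $\mathfrak c\oplus\mathfrak c^\perp$ is a local diffeomorphism at the origin, and $e^c$ is a filter. So there are bounded filters with
\[
\Ad_{Z_i}\Lambda_i=\id+D_i,\qquad D_i\in\mathfrak c^\perp,
\]
where $D_i\to0$ uniformly as $\epsilon\to0$.

A positive rank-one operator $\chi$ close to $\psi$ obeys
\[
\|\psi^\perp\chi\psi^\perp\|=\frac{\|\psi^\perp\chi|\psi\rangle\|^2}{\langle\psi|\chi|\psi\rangle}=O(\|\chi-\psi\|^2).
\]
Since $\psi+D_i[\psi]$ is within $O(\epsilon)$ of such an operator, $\psi^\perp D_i[\psi]\psi^\perp=O(\epsilon+\|D_i\|^2)$ for all $\psi\in\TT$. By the claim, the linear map in \eqref{tangent} is injective on $\mathfrak c^\perp$. Hence $\|D_i\|=O(\epsilon+\|D_i\|^2)$, and so $\|D_i\|=O(\epsilon)$.

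\textit{Conclusion.} Insert this in \eqref{gauge1} and restore the filters. The original reverse channel satisfies $\RR^\dagger=\Ad_Y\circ\NN\circ\Ad_X$ for a positive map $\NN=\EE+O(\epsilon)$. By Lemma \ref{lem:filter}, $\RR=\Ad_U\circ\hat\NN_\Xi\circ\Ad_W^{-1}$.

By hypothesis and compactness, there is $\lambda>0$ with $\EE[\rho]\geq\lambda\one$ for all states $\rho$. Therefore $\NN[\Xi]^{-1/2}=\EE[\Xi]^{-1/2}+O(\epsilon)$, uniformly in $\Xi$. As $\|\Xi^{1/2}\|\leq1$, Eq.~\eqref{petz} gives $\hat\NN_\Xi=\hat\EE_\Xi+O(\epsilon)$. All norms on these maps are equivalent, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{crooks} G. E. Crooks, Phys. Rev. E \textbf{60}, 2721 (1999).
\bibitem{watanabe} S. Watanabe, Rev. Mod. Phys. \textbf{27}, 179 (1955).
\bibitem{BS} F. Buscemi and V. Scarani, ``Fluctuation theorems from Bayesian retrodiction,'' Phys. Rev. E \textbf{103}, 052111 (2021).
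\bibitem{ABS} C. C. Aw, F. Buscemi, and V. Scarani, ``Fluctuation theorems with retrodiction rather than reverse processes,'' AVS Quantum Sci. \textbf{3}, 045601 (2021).
\bibitem{petz} D. Petz, Q. J. Math. \textbf{39}, 97 (1988).
\bibitem{kwon} H. Kwon and M. S. Kim, ``Fluctuation theorems for a quantum channel,'' Phys. Rev. X \textbf{9}, 031029 (2019).
\bibitem{BBS} G. Bai, F. Buscemi, and V. Scarani, ``A quantum entropy production operator,'' arXiv:2412.12489.
\bibitem{crooks08} G. E. Crooks, ``Quantum operation time reversal,'' Phys. Rev. A \textbf{77}, 034101 (2008).
\bibitem{aberg} J. {\AA}berg, ``Fully quantum fluctuation theorems,'' Phys. Rev. X \textbf{8}, 011019 (2018).
\bibitem{SLB} J. Surace, C. Li, and F. Buscemi, ``Inevitability of the Petz transpose map,'' arXiv:2610.40158.
\bibitem{PB} A. J. Parzygnat and F. Buscemi, ``Axioms for retrodiction: achieving time-reversal symmetry with a prior,'' Quantum \textbf{7}, 1013 (2023).
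\bibitem{OU} K. Ono and S. Umekawa, ``Bayesian retrodiction singles out quantum theory,'' arXiv:2612.22818.
\bibitem{BCJP} T. Benoist, N. Cuneo, V. Jak\v{s}i\'c, and C.-A. Pillet, ``On entropy production of repeated quantum measurements III. Quantum detailed balance,'' arXiv:2511.00910.
\bibitem{bargmann} V. Bargmann, J. Math. Phys. \textbf{5}, 862 (1964).
\bibitem{kadison} R. V. Kadison, ``Isometries of operator algebras,'' Ann. Math. \textbf{54}, 325 (1951).
\bibitem{schneider} H. Schneider, ``Positive operators and an inertia theorem,'' Numer. Math. \textbf{7}, 11 (1965).
\bibitem{MO} N. Miklin and M. Oszmaniec, ``A universal scheme for robust self-testing in the prepare-and-measure scenario,'' arXiv:2003.01032.
\bibitem{NPVA} M. Navascu\'es, K. F. P\'al, T. V\'ertesi, and M. Ara\'ujo, ``Self-testing in prepare-and-measure scenarios and a robust version of Wigner's theorem,'' arXiv:2306.00730.
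\bibitem{GST} E. Nielsen \textit{et al.}, ``Gate set tomography,'' Quantum \textbf{5}, 557 (2021).
\bibitem{rastegin} A. E. Rastegin, J. Stat. Mech. (2013), P06016.
\bibitem{albash} T. Albash, D. A. Lidar, M. Marvian, and P. Zanardi, Phys. Rev. E \textbf{88}, 032146 (2013).
\bibitem{BPJ} S. M. Barnett, D. T. Pegg, and J. Jeffers, J. Mod. Opt. \textbf{47}, 1779 (2000).
\bibitem{holmes} Z. Holmes, S. Weidt, D. Jennings, J. Anders, and F. Mintert, Quantum \textbf{3}, 124 (2019).
\bibitem{knapp} A. W. Knapp, \textit{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, 2002).
\bibitem{lam} T. Y. Lam, \textit{A First Course in Noncommutative Rings}, 2nd ed. (Springer, 2001).
\bibitem{BM} S. Berman and R. V. Moody, Invent. Math. \textbf{108}, 323 (1992).
\end{thebibliography}

\end{document}
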